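\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sik}{\widetilde{\mathcal S}}
\newcommand{\Com}{\widehat{\mathcal S}}
\newcommand{\Sp}{\mathcal Sp(SL_n)}
\newcommand{\Spn}{\mathcal Sp^n(SL_n)}
\newcommand{\Sk}{\mathbf{Skmod}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A sharp comparison between $SL_n$ spider categories}
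\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K31, 17B37, 20C08}
\keywords{Webs, Hecke algebras, roots of unity, skein modules}

\begin{document}

\begin{abstract}
We determine all ground rings over which the conjecture of L\^e and Sikora on the kernel of the Reshetikhin--Turaev functor holds. Poudel proved it when $[1],\dots,[n]$ are invertible. We show that it is false over $\mathbb Z[q^{\pm1/n}]$ for every $n\ge4$. Over $\mathbb C$ it fails exactly when $q^2$ has order $\ell$ with $2\le \ell<n$, except when $n=2\ell-1$ or $(n,\ell)=(4,2)$. We find the missing relations, which gives a presentation valid over every commutative ring. Finally, we prove that the missing relations never change Sikora's skein module, and that this module maps isomorphically to the Cautis--Kamnitzer--Morrison skein module for all $3$-manifolds if and only if $[\lfloor n/2\rfloor]!$ is invertible.
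\end{abstract}

\maketitle

\section{Introduction}

A spider describes a category of representations of a quantum group by diagrams and local relations. Kuperberg \cite{Kup} constructed spiders in rank two, and two generalizations to $SL_n$ are in common use. Sikora's webs \cite{Sik} are framed oriented tangles with $n$-valent sinks and sources, subject to four relations. The webs of Cautis, Kamnitzer and Morrison (CKM) \cite{CKM} are trivalent graphs with edges labeled by exterior powers of the standard representation. Each kind defines a skein module for every oriented $3$-manifold.

The CKM relations were proved complete over $\mathbb C(q)$ in \cite{CKM}, and over $\mathbb Z[q^{\pm1}]$ by Elias \cite{El}. The corresponding question for Sikora's webs was posed by L\^e and Sikora. Let $\mathfrak S_n^b$ be their category of based $n$-tangles, and let $RT_0$ be the Reshetikhin--Turaev functor from $\mathfrak S_n^b$ to tensor products of the standard representation $V$ and its dual. As in \cite{Pou}, we allow any commutative ground ring $R$ with a distinguished unit $q^{1/n}$.

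\begin{conjecture}[{\cite[Conjecture 3.3]{LS}}]\label{conj}
Sikora's relations \eqref{S1}--\eqref{S4} generate $\ker RT_0$ as a monoidal ideal.
\end{conjecture}

Poudel \cite{Pou} proved this when $R$ is an integral domain in which $[1],\dots,[n]$ are units. Under the same hypothesis he identified Sikora's category with the full subcategory $\Spn$ of the CKM category $\Sp$ generated by $V$ and $V^*$, and he identified the associated skein modules. To our knowledge this is the best earlier result for general $n$. For $n\le3$, Sikora's skein modules are those of Kauffman and Kuperberg \cite{Sik,Kup}. Small roots of unity are also excluded in the study of Sikora's skein algebra of the annulus by Cremaschi and Douglas \cite{CD}.

Some hypothesis is necessary. Take $n=5$, $R=\mathbb C$ and $q^{1/5}=q=\sqrt{-1}$. Assign the number $0$ to each web that contains a source, and $1$ to every other web. This respects Sikora's four relations. Now take two sinks side by side, and form the signed sum over the $21$ shuffles of the five legs of the first with two legs of the second. This sum antisymmetrizes seven vectors in a five-dimensional space, so it lies in $\ker RT_0$. It is assigned the sum of the signs of the shuffles, which is $3$. Hence Conjecture \ref{conj} is false in this case.

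In this paper we settle the conjecture over every ring, and we find the exact range of Poudel's comparison theorems.

\subsection{Main results}
For a field containing $q$, let $\ell$ be the least positive integer with $[\ell]=0$, and put $\ell=\infty$ if there is none.
\begin{itemize}
\item Theorem \ref{thm:main} says that Conjecture \ref{conj} holds over $R$ if and only if the residue field at each maximal ideal satisfies one of the following:
\[
\ell\ge n;\qquad n=3;\qquad q^2\ne1\text{ and }n=2\ell-1;\qquad q^2\ne1\text{ and }(n,\ell)=(4,2).
\]
\item Theorem \ref{thm:pres} gives generators of $\ker RT_0$ over every $R$. To Sikora's relations one adds the antisymmetry of a vertex, Cramer's rule, and the Pl\"ucker relations between two vertices. The resulting category is always equivalent to $\Spn$.
\item Theorem \ref{thm:skein} says that Sikora's skein module is isomorphic to the skein module of $\Spn$ for every $R$ and every oriented $3$-manifold, even when the conjecture fails.
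\item Theorem \ref{thm:ckm} says that the natural map from Sikora's skein module to the skein module of $\Sp$ is an isomorphism for all oriented $3$-manifolds if and only if $[\lfloor n/2\rfloor]!$ is a unit in $R$.
\end{itemize}

\subsection{Outline}
Section \ref{sec:prelim} collects the facts on Hecke algebras that we use, and Section \ref{sec:cats} defines the categories. In Section \ref{sec:pres} we derive the presentation from Murphy's basis. Section \ref{sec:redundant} gives conditions under which the new relations follow from Sikora's. In Section \ref{sec:conj} we build counterexamples in all remaining cases. Section \ref{sec:skein} treats skein modules.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coefficients}
Fix $n\ge2$. Put
\[
\bA=\mathbb Z[v^{\pm1}],\qquad q=v^n,\qquad Q=q^{-2},\qquad z=q-q^{-1}.
\]
The ground ring $R$ is a nonzero commutative $\bA$-algebra. We write $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$, and use the usual $[j]!$ and $\qb{j}{i}$, all regarded as elements of $\bA$. The notation $f\doteq g$ means that $f=\pm v^i g$ for some $i$.

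Over a field, $\ell$ is the order of $q^2$ if $q^2\neq1$. If $q^2=1$, it is the characteristic when that is positive. When $\ell$ is finite, $q^\ell=\pm1$, and $[j]=0$ if and only if $\ell\mid j$.

\subsection{Categories}
Our categories are $R$-linear ribbon categories \cite{Tur}, with braiding $\beta$ and twist $\theta$. We write $fg$ for $f\circ g$, $V^j$ for $V^{\otimes j}$, and $1_j$ for the identity of $V^j$. The operation $\ptr$ closes the rightmost strand of an endomorphism. An object is \emph{transparent} if its double braiding with every object is the identity.

\subsection{Hecke algebras}
Let $H_N$ be the Hecke algebra with generators $T_1,\dots,T_{N-1}$, the braid relations, and $T_i-T_i^{-1}=z$. We regard $H_j$ as the subalgebra on the first $j$ strands. The elements $t_i=-q^{-1}T_i$ satisfy $(t_i-Q)(t_i+1)=0$. Let $t_w$ be the corresponding basis element for $w\in S_N$, and let $|w|$ be the length of $w$. The antisymmetrizer
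\[
A_j=\sum_{w\in S_j}t_w
\]
satisfies $A_jt_i=t_iA_j=QA_j$ for $i<j$. On the \emph{sign module}, where each $t_i$ acts by $Q$, it acts by a scalar $\doteq[j]!$. For a composition $\lambda$ put $A_\lambda=A_{\lambda_1}\otimes A_{\lambda_2}\otimes\cdots$. We have
\begin{equation}\label{Arec}
A_{j+1}=A_j\sum_{p=1}^{j+1}t_jt_{j-1}\cdots t_p
=Q^jA_j\sum_{p=1}^{j+1}t_j^{-1}t_{j-1}^{-1}\cdots t_p^{-1},
\end{equation}
where the term $p=j+1$ is $1$. Let $Z_a\in H_{n+a}$ be the sum of the $t_w$ over the minimal representatives of $(S_n\times S_a)\backslash S_{n+a}$. Thus $A_{(n,a)}Z_a=A_{n+a}$.

The Jucys--Murphy elements are $L_1=1$ and $L_{j+1}=T_jL_jT_j$. The expansion $L_{n+1}=1+z\sum_{p=1}^nT_p\cdots T_n\cdots T_p$ shows that, in any right $H_{n+1}$-module,
\begin{equation}\label{JM}
ft_i=Qf\ \text{ for all }i<n\quad\Longrightarrow\quad f(L_{n+1}-q^2)=(1-q^2)fZ_1 .
\end{equation}

The algebra $H_N$ acts on $(R^m)^{\otimes N}$ by Jimbo's formula \cite{Ji}: $T(e_i\otimes e_j)$ is $q\,e_i\otimes e_i$ if $i=j$, is $e_j\otimes e_i+z\,e_i\otimes e_j$ if $i<j$, and is $e_j\otimes e_i$ if $i>j$. Let $I_m\subset H_N$ be the ideal generated by $A_{m+1}$, which is zero if $N\le m$. We use three known results. The first two hold over every $R$.

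\smallskip
\noindent\textbf{(H1)} (Murphy \cite{Mu}, H\"arterich \cite{Ha}.) The algebra $H_N$ has a basis $x_{\mathfrak{st}}=t_{d(\mathfrak s)^{-1}}A_\nu t_{d(\mathfrak t)}$, indexed by pairs of standard tableaux of a common shape $\nu$. The annihilator of $(R^m)^{\otimes N}$ is $I_m$, and it is spanned by the $x_{\mathfrak{st}}$ with $\nu_1>m$.

\smallskip
\noindent\textbf{(H2)} (\cite{Mu}; see \cite[Chapter 4]{Ma}.) The right ideal $A_\lambda H_N$ has a basis $x_{\mathsf S\mathfrak t}$, where $\mathsf S$ is semistandard of type $\lambda$ and $\mathfrak t$ is standard of the same shape $\nu$. Here $x_{\mathsf S\mathfrak t}$ is the sum of the $x_{\mathfrak{st}}$ over those $\mathfrak s$ that become $\mathsf S$ when each entry is replaced by the number of its block in $\lambda$. Also
\[
x_{\mathsf S\mathfrak t}=\Big(\sum_{w\in S_\lambda gS_\nu}t_w\Big)t_{d(\mathfrak t)}.
\]
The minimal double coset representative $g$ joins the $j$th block of $\nu$ to the $i$th block of $\lambda$ by as many strands as there are entries $i$ in row $j$ of $\mathsf S$.

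\smallskip
\noindent\textbf{(H3)} (Dipper--James, see \cite{Ma}; Brundan \cite{Br1}, see also \cite{FLOTW}.) Work over a field with $q^2\ne1$ and $\ell<\infty$. The simple $H_N$-modules $D^\lambda$ are absolutely simple, and are indexed by partitions with no part repeated $\ell$ times. We use the labeling in which $T_i$ acts by $q$ on $D^{(N)}$. If $\lambda$ has at most $m$ rows, then $D^\lambda$ is a subquotient of $(R^m)^{\otimes N}$. A symmetric polynomial in the $L_j$ acts on $D^\lambda$ by its value at the numbers $q^{2c}$, where $c$ runs over the contents (column minus row) of the boxes of $\lambda$. Write $\lambda=(l_1^{a_1},\dots,l_u^{a_u})$ with $l_1>\dots>l_u>0$. The restriction of $D^\lambda$ to $H_{N-1}$ is simple if and only if $\lambda$ satisfies the Jantzen--Seitz condition
\begin{equation}\label{JS}
l_i-l_{i+1}+a_i+a_{i+1}\equiv0\pmod\ell\qquad(1\le i<u).
\end{equation}
In that case the restriction is obtained by deleting the highest removable box. Consequently $L_N$ acts by $q^{2\gamma}$, where $\gamma=l_1-a_1$ is the content of that box.

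\section{The braided categories}\label{sec:cats}

\subsection{The Sikora category}
A based vertex is a coupon with $n$ legs on one side. So $\mathfrak S_n^b$ is the free ribbon category on an object $V$, a sink $s\colon V^n\to\one$, and a source $s^*\colon\one\to V^n$. Put $T=v\beta_{V,V}$. Sikora's category $\Sik$ is the quotient by
\begin{align}
T-T^{-1}&=z\,1_2,\label{S1}\\
\theta_V&=v^{-1}q^n\,1_1,\label{S2}\\
\bigcirc&=[n],\label{S3}\\
s^*s&=q^{n(n-1)}A_n.\label{S4}
\end{align}
Other normalizations of \eqref{S4} differ by rescaling $s^*$ by a unit. The functor $RT_0$ factors through $\Sik$. It sends $V$ to $R^n$, $T$ to Jimbo's operator, $s^*$ to the vector $\sum_w(-q)^{|w|}e_{w(1)}\otimes\dots\otimes e_{w(n)}$, and $s$ to its transpose. Conjecture \ref{conj} asserts that $RT_0$ is faithful on $\Sik$.

Turning tangles upside down and reversing orientations gives an anti-automorphism $\dagger$ of $\Sik$ that fixes $T$ and exchanges $s$ with $s^*$.

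On $H_{j+1}=H_j\oplus H_jT_jH_j$, closing the last strand is the $H_j$-bimodule map with $\ptr(1)=[n]$ and $\ptr(T_j^{\pm1})=q^{\pm n}$. An isotopy gives $\ptr(T_jhT_j^{-1})=\ptr(h)\otimes1_1$ for $h\in H_j$. From \eqref{Arec} and the identity $L_{j+1}=T_jL_jT_j^{-1}+zT_jL_j$ we obtain the familiar formulas (compare \cite{Mo})
\begin{gather}
\ptr(A_{j+1})=q^{-j}[n-j]A_j,\label{ptrA}\\
\ptr(L_{j+1})=[n]+zq^n(L_1+\dots+L_j),\qquad \ptr(L_{j+1}T_j^{-1})=q^nL_j.\label{ptrL}
\end{gather}
In particular, closing $i$ strands of $A_n$, on either side, gives $\doteq[i]!\,A_{n-i}$.

By composing with cups, caps and crossings, we can identify any morphism space with one of the form $\Hom(V^N,V^r)$. This is compatible with $RT_0$ and with all quotients. The space is zero unless $n$ divides $N-r$.

\begin{lemma}\label{lem:span}
Let $N=dn+r$ with $d\ge0$, and let $\lambda=(n^d,1^r)$. Every element of $\Hom_{\Sik}(V^N,V^r)$ has the form $(s^{\otimes d}\otimes1_r)h$ with $h\in H_N$. It lies in $\ker RT_0$ if and only if $A_\lambda h\in I_n$.
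\end{lemma}

\begin{proof}
Cancel sources against sinks by \eqref{S4}, and pull the remaining $d$ sinks to the upper left. Below them is a tangle $V^N\to V^N$ without vertices. The usual reduction to descending diagrams, using \eqref{S1}--\eqref{S3}, writes it as an element of $H_N$. The map $RT_0(s^*)$ is a split injection of $R$-modules, so composing with $(s^*)^{\otimes d}\otimes1_r$ does not affect membership in the kernel. The composite is $\doteq A_\lambda h$, and (H1) applies.
\end{proof}

\subsection{The completed category}
Define
\begin{align*}
\delta_i&=s(t_i-Q)\colon V^n\to\one &&(1\le i<n),\\
C&=(s\otimes1_1)Z_1\colon V^{n+1}\to V,\\
G_a&=(s\otimes s)(Z_a\otimes1_{n-a})\colon V^{2n}\to\one &&(1\le a\le n).
\end{align*}
These are quantum forms of classical identities for the determinant: antisymmetry, Cramer's rule, and the Pl\"ucker (or Garnir) relations. The example in the introduction is $G_2$. By \eqref{S4},
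\begin{equation}\label{withsource}
s^*\delta_i=0,\qquad(s^*\otimes1_1)C\doteq A_{n+1},\qquad(s^*\otimes s^*)G_a\in I_n.
\end{equation}
For the last statement, note that $A_{(n,n)}$ is a left multiple of $A_{(n,a,n-a)}$. Hence all these morphisms lie in $\ker RT_0$. So do their images under $\dagger$, since $RT_0(s)$ is surjective and $I_n^\dagger=I_n$.

\begin{definition}
Let $\Com$ be the quotient of $\Sik$ by the monoidal ideal generated by the $\delta_i$, $C$, the $G_a$, and their images under $\dagger$.
\end{definition}

\subsection{The CKM category}
We need only the following description \cite{CKM,El}. Over $\bA$, the category $\Sp$ is equivalent to the ribbon category of tensor products of the modules $\Lambda^jV$ $(1\le j<n)$ and their duals, over Lusztig's integral form of $U_q(\mathfrak{sl}_n)$. Its morphism spaces are free of finite rank. Over $R$ it is obtained by extension of scalars. Let $\Spn$ be the full subcategory generated by $V$ and $V^*$. Then $RT_0$, taken over $\bA$, defines a ribbon functor
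\[
\tau\colon\Com\to\Spn
\]
over every $R$. Its composite with $\Sik\to\Com$ is the comparison functor of \cite{Pou}, up to normalization of the vertices.

\section{A presentation over any ring}\label{sec:pres}

Cellular bases of Hecke and Schur algebras have been used in a similar way for trivalent webs; see \cite{Br2} and the references there.

\begin{theorem}\label{thm:pres}
Over every $R$, the functor $RT_0$ is faithful on $\Com$, and the morphism spaces of $\Com$ are free of finite rank. Thus $\ker RT_0$ is generated by \eqref{S1}--\eqref{S4} together with the $\delta_i$, $C$, the $G_a$ and their images under $\dagger$.
\end{theorem}

\begin{proof}
It suffices to treat $\Hom(V^N,V^r)$ with $N=dn+r$ and $d\ge0$; the case $N<r$ follows by applying $\dagger$. Put $\lambda=(n^d,1^r)$. The module $A_\lambda H_N$ is induced from the sign module of the parabolic subalgebra for $\lambda$. Since the $\delta_i$ vanish in $\Com$, Lemma \ref{lem:span} gives a surjection of right $H_N$-modules
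\[
\Phi\colon A_\lambda H_N\to\Hom_{\Com}(V^N,V^r),\qquad A_\lambda h\mapsto(s^{\otimes d}\otimes1_r)h,
\]
and the kernel of $RT_0\circ\Phi$ is $A_\lambda H_N\cap I_n$. Distinct elements $x_{\mathsf S\mathfrak t}$ are sums of disjoint sets of Murphy basis elements. By (H1) and (H2), this kernel is therefore spanned by the $x_{\mathsf S\mathfrak t}$ with $\nu_1>n$, and the quotient by it is free. It remains to show that $\Phi$ kills these elements.

If $d=0$, this holds because $A_{n+1}=0$ in $\Com$ by \eqref{withsource}. Let $d\ge1$. The first row of $\mathsf S$ has more than $n$ entries. It starts with all $n$ entries equal to $1$, followed by exactly $a\ge1$ copies of some $i\ge2$. So $g^{-1}S_\lambda g\cap S_\nu$ is the Young subgroup of a refinement $\nu'=(n,a,\dots)$ of $\nu$. The double coset sum in (H2) equals $A_\lambda t_g\sum_wt_w$, where $w$ runs over the minimal representatives of $S_{\nu'}\backslash S_\nu$. These representatives factor, with lengths adding, through the subgroup in which the first two parts of $\nu'$ are merged. Hence for some $h\in H_N$,
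\[
\Phi(x_{\mathsf S\mathfrak t})=(s^{\otimes d}\otimes1_r)\,t_g\,(Z_a\otimes1_{N-n-a})\,h .
\]

In the braid $t_g$ the first $n$ strands cross nothing. The next $a$ strands run in parallel to the first $a$ places of the $i$th block of $\lambda$.

If $i>d$, then $a=1$, and $(s^{\otimes d}\otimes1_r)t_g=f(s\otimes1_{N-n})$ for some morphism $f$. So $\Phi(x_{\mathsf S\mathfrak t})$ contains $C$.

If $i\le d$, pull the $i$th sink down along the $a$ parallel strands until it is next to the first sink. This isotopy gives
\[
(s^{\otimes d}\otimes1_r)t_g\doteq f\,(s\otimes s\otimes1_{N-2n})(1_{n+a}\otimes b)
\]
for a morphism $f$ and a braid $b$. Since $1_{n+a}\otimes b$ commutes with $Z_a\otimes 1_{N-n-a}$, the element $\Phi(x_{\mathsf S\mathfrak t})$ contains $G_a$. In both cases it is zero.
\end{proof}

\begin{corollary}\label{cor:equiv}
Over every $R$, the functor $\tau\colon\Com\to\Spn$ is an equivalence of ribbon categories. Hence $\Sik\to\Spn$ is an equivalence if and only if Conjecture \ref{conj} holds over $R$.
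\end{corollary}

\begin{proof}
Over $\bA$, on each morphism space, $\tau$ is a map between free modules of finite rank. The ranks agree, since $\tau$ is an equivalence over $\mathbb Q(v)$ \cite{Pou}. By Theorem \ref{thm:pres} the map is injective over every residue field of $\bA$. So its determinant is a unit.
\end{proof}

\begin{corollary}\label{cor:local}
Conjecture \ref{conj} holds over $R$ if and only if it holds over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$. If it fails over a field $k$, then it fails over every field $k'$ with $\ker(\bA\to k)\subset\ker(\bA\to k')$.
\end{corollary}

\begin{proof}
Over $\bA$, the surjection $\Sik\to\Com$ splits on each morphism space. Its kernel $K$ on that space is finitely generated by Lemma \ref{lem:span}, and the kernel over $R$ is $R\otimes_\bA K$. The first statement follows from Nakayama's lemma. The second holds because the support of $K$ is closed.
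\end{proof}

\section{Understanding the new relations}\label{sec:redundant}

In this section $R=k$ is a field, except in Lemma \ref{lem:cramer}.

\subsection{Antisymmetry}
The double braiding of $V^n$ with $V$ is $q^{-2}L_{n+1}$, and the twist of $V^n$ is $q^{n(n-1)}L_1\cdots L_n$. Put
\[
\rho=q^{-2}L_{n+1}-1,\qquad\vartheta=q^{n(n-1)}L_1\cdots L_n-1,\qquad J=\ptr(\rho H_{n+1})+\vartheta H_n.
\]
Let $Y=\Hom_{\Sik}(V^n,\one)$, a right $H_n$-module.

\begin{lemma}\label{lem:J}
We have $YJ=0$, and $J$ is the two-sided ideal of $H_n$ generated by
\begin{equation}\label{Jgens}
L_n-Q^{n-1},\qquad z\sum_{j=1}^n(L_j-Q^{j-1}),\qquad L_1\cdots L_n-Q^{n(n-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in Y$, naturality of the braiding and the twist gives $(f\otimes1_1)\rho=0$ and $f\vartheta=0$. So $YJ=0$. Next, $\vartheta$ is central, $\rho$ commutes with $H_n$, and $H_{n+1}=H_n+H_nT_n^{-1}H_n$. Hence $J$ is the two-sided ideal generated by $\ptr(\rho T_n^{-1})$, $\ptr(\rho)$ and $\vartheta$. By \eqref{ptrL} these are the elements \eqref{Jgens}, up to units.
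\end{proof}

\begin{lemma}\label{lem:anti}
All $\delta_i$ vanish in $\Sik$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\ell\ge n$;
\item[(ii)] $n=3$;
\item[(iii)] $q^2\ne1$ and $n=2\ell-1$;
\item[(iv)] $q^2\ne1$, $n=4$ and $\ell=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{withsource}, $s^*\otimes\delta_i=s^*\delta_i=0$. Therefore $A_n\otimes\delta_i=0$. Close $j$ strands of $A_n$, and join its remaining outputs to consecutive inputs of $\delta_i$. This gives
\begin{equation}\label{defect}
[j]!\,\delta_i\,(1_p\otimes A_{n-j}\otimes1_{j-p})=0\qquad(0\le p\le j<n).
\end{equation}

(i) Take $j=n-1$ in \eqref{defect}.

(ii) By (i) we may assume that $\ell=2$, so $Q=-1$. Taking $j=1$ in \eqref{defect} gives $\delta_it_1=\delta_it_2=-\delta_i$. Hence $sA_3=\delta_1(1+t_2+t_2t_1)=\delta_1$, and likewise $sA_3=\delta_2$. On the other hand $ss^*$ is the closure of $s^*s$, so $sA_3\doteq ss^*s\doteq[3]!\,s=0$.

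(iii) By (ii) we may assume that $\ell\ge3$. Let $D^\lambda$ be a composition factor of $Y$. On it $L_n=Q^{n-1}$, so
\[
L_{n-1}=Q^{n-1}T_{n-1}^{-2}=Q^{n-1}(1-zT_{n-1}^{-1}).
\]
Since $z\ne0$, the algebras $H_{n-1}$ and $H_n$ have the same image in $\End(D^\lambda)$. Thus $\lambda$ satisfies \eqref{JS}, and $\gamma\equiv1-n\pmod\ell$.

For any partition, induction on the number of boxes gives the following identity for the contents $c$:
\begin{equation}\label{addrem}
\sum_{\text{addable}}x^c-\sum_{\text{removable}}x^c=1+(x-2+x^{-1})\sum_{\text{boxes}}x^c .
\end{equation}
Differentiating at $x=1$ shows that the addable and the removable contents have the same sum. Condition \eqref{JS} says that, counting from the top, the $(i+1)$st removable content is congruent to the $i$th addable content for $1\le i<u$. Let $h$ be the number of rows of $\lambda$. The unmatched addable contents are $\alpha=l_u+a_u-h$ and $-h$, and the unmatched removable content is $\gamma$. So $\alpha-h\equiv\gamma\equiv1-n$.

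Now put $x=q^2$. By the second element of \eqref{Jgens}, the right side of \eqref{addrem} is the same for $\lambda$ as for $(1^n)$, namely $x+x^{-n}-x^{1-n}$. Hence $x^\alpha,x^{-h}$ have the same sum and product as $x,x^{-n}$. Since $n\equiv-1$, all four are equal to $x$. Thus $h\equiv-1$ and $l_u+a_u\equiv0\pmod\ell$.

As $\lambda$ has $2\ell-1$ boxes and is not $(1^n)$, we get $h=\ell-1$. Then $l_u\le2$ and $a_u=\ell-l_u$. The case $l_u=1$ gives too few boxes, so $\lambda=(3,2^{\ell-2})$. All composition factors of $Y$ are therefore isomorphic. The functor $RT_0$ maps $Y$ onto the sign module, so they are all the sign module. Since $Q\ne-1$, each $t_i$ is diagonalizable, and so $t_i=Q$ on $Y$.

(iv) Here $q^2=-1$ and $2\ne0$. Put $\epsilon_i=t_i+1$, so that $\epsilon_i^2=0$ and $T_i^2=-1+2\epsilon_i$. On $Y$ we have
\[
L_2=-1+2\epsilon_1,\qquad L_4=-1,\qquad L_3=-T_3^{-2}=1+2\epsilon_3 .
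\]
The second element of \eqref{Jgens} gives $\epsilon_1=-\epsilon_3$ on $Y$, and the third gives $\epsilon_1=\epsilon_3$. So $\epsilon_1$ acts by zero, and so do its conjugates $\epsilon_2$ and $\epsilon_3$.
\end{proof}

\subsection{Cramer's rule}

\begin{lemma}\label{lem:cramer}
Over any $R$, we have $zA_{n+1}=0$ in $\Sik$. In the quotient of $\Sik$ by the $\delta_i$, we have $zC=0$, and $[i]!\,[j]!\,C=0$ whenever $i+j=n-1$.
\end{lemma}

\begin{proof}
We may work over $\bA$. Naturality gives $(s\otimes1_1)\rho=0$, and hence also $A_n\rho=0$. By \eqref{JM} this proves the statements involving $z$.

For the last statement put $f_p=(s\otimes1_1)t_n\cdots t_p$ for $1\le p\le n+1$, so that $C=\sum_pf_p$. We have
\[
A_n\otimes s\doteq s^*(s\otimes s)\doteq s\otimes A_n\colon V^{2n}\to V^n .
\]
Close $i$ strands on the left and $j$ strands on the right. In the quotient a sink absorbs braids up to units, so rotating its legs changes it only by a unit. We obtain
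\[
[i]!\,(1_1\otimes s)(A_{j+1}\otimes1_{i+1})\doteq[j]!\,(s\otimes1_1)(1_{j+1}\otimes A_{i+1}).
\]
By \eqref{Arec}, the right side is $\doteq[i]!\,[j]!\,(f_{j+2}+\dots+f_{n+1})$. On the left, $1_1\otimes s\doteq f_1=f_{j+1}t_j\cdots t_1$, and $A_{j+1}$ absorbs $t_j\cdots t_1$. So \eqref{Arec} shows that the left side is $\doteq[i]!\,[j]!\,(f_1+\dots+f_{j+1})$. Thus, for a unit $u\in\bA$,
\[
[i]!\,[j]!\,\big(f_1+\dots+f_{j+1}+u(f_{j+2}+\dots+f_{n+1})\big)=0 .
\]
In $H_{n+1}$ we have $I_n=\bA A_{n+1}$. By Lemma \ref{lem:span}, every linear relation among the $RT_0(f_p)$ therefore has all its coefficients equal. Hence $u=1$.
\end{proof}

\subsection{The Pl\"ucker relations}\label{sec:W}
For $|a|\le n$ put $W_a=A_{(n+a,n-a)}H_{2n}$. By Schur--Weyl duality \cite{Ji,DJ}, $W=\bigoplus_aW_a$ is the $2n$th tensor power of the two-dimensional module for Lusztig's form of $U_q(\mathfrak{sl}_2)$, and $W_a$ is the subspace of weight $2a$. The divided powers $E^{(a)}$ and $F^{(a)}$ commute with $H_{2n}$ and act by ladder webs. In particular,
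\begin{equation}\label{ladders}
\begin{split}
F^{(a)}W_a&=A_{(n,n)}(Z_a\otimes1_{n-a})H_{2n},\\
EW_{-1}&=(A_n\otimes1_n)(1_{n-1}\otimes A_{n+1})H_{2n}.
\end{split}
\end{equation}
Left multiplication by $\beta=\beta_{V^n,V^n}$ preserves $W_0$. The formula for the crossing of two thick strands (\cite[Section 6]{CKM}, \cite[Section 1]{Br2}) reads, in our normalization,
\begin{equation}\label{swap}
\beta=\sum_{a\ge0}(-q)^{-a}F^{(a)}E^{(a)}\quad\text{on }W_0.
\end{equation}

The module $W$ has a nondegenerate bilinear form with orthogonal weight spaces, for which $E^{(a)}$ and $F^{(a)}$ are adjoint up to a unit on each weight space. The operator $\beta$ is self-adjoint. Also, $W$ has a filtration whose quotients are Weyl modules $\Delta(2d)$ with $0\le d\le n$. The module $\Delta(2d)$ has basis $y_i=F^{(i)}y_0$ for $0\le i\le2d$, and
\[
F^{(a)}y_i=\qb{a+i}{a}y_{i+a},\qquad E^{(a)}y_i=\qb{2d-i+a}{a}y_{i-a}.
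\]
The operator \eqref{swap} acts on $y_d$ by $(-1)^dQ^{d(d+1)/2}$; see \cite[5.2.2]{Lu}.

\begin{lemma}\label{lem:closure}
We have $\ptr\big((A_n\otimes A_{n+1})H_{2n+1}\big)=EW_{-1}$.
\end{lemma}

\begin{proof}
There are two double cosets in $(S_n\times S_{n+1})\backslash S_{2n+1}/S_{2n}$. So $(A_n\otimes A_{n+1})H_{2n+1}$ is generated as a right $H_{2n}$-module by $A_n\otimes A_{n+1}$ and by
\[
(A_n\otimes A_{n+1})t_n\cdots t_{2n}=(A_n\otimes1_{n+1})\,t_n\cdots t_{2n}\,(1_{n-1}\otimes A_{n+1}\otimes1_1).
\]
The partial trace of the first element is zero by \eqref{ptrA}. That of the second is $\doteq(A_n\otimes1_n)(1_{n-1}\otimes A_{n+1})$. Now use \eqref{ladders}.
\end{proof}

\begin{lemma}\label{lem:plucker}
Suppose that $n\le3\ell-2$. If the $\delta_i$ and $C$ vanish in $\Sik$, then so do all the $G_a$.
\end{lemma}

\begin{proof}
Consider $\Phi\colon W_0\to\Hom_{\Sik}(V^{2n},\one)$ given by $A_{(n,n)}h\mapsto(s\otimes s)h$. It kills $FW_1$, because $G_1$ contains $C$. It kills $EW_{-1}$ by Lemma \ref{lem:closure}, because $\ptr((s\otimes C)h)=0$. It kills $(\beta-1)W_0$ by naturality. We must show that it kills each $F^{(a)}W_a$. By duality it suffices to prove the following: if $w\in W_0$ satisfies $Ew=Fw=0$ and $\beta w=w$, then $E^{(a)}w=0$ for all $a\ge1$.

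If $[a]\ne0$, then $E^{(a)}w=[a]^{-1}E^{(a-1)}Ew=0$. So we may assume $\ell<\infty$, and only the vectors $w_j=E^{(j\ell)}w$ with $j\ge1$ remain. They satisfy
\[
Fw_j=E^{(j\ell)}Fw-[j\ell-1]E^{(j\ell-1)}w=0 .
\]
Suppose that $w_j\ne0$, and take the smallest term of the Weyl filtration that contains it. Its image in the corresponding quotient is a nonzero multiple of $y_i\in\Delta(2j\ell+2i)$, for some $i\ge0$ with $j\ell+i\le n$. From $Fw_j=0$ we get $[i+1]=0$. Since $n\le3\ell-2$, this forces $j=1$ and $i=\ell-1$.

Thus $w_j=0$ for $j\ge2$. Now \eqref{swap} and $\beta w=w$ give $F^{(\ell)}w_1=0$. But
\[
F^{(\ell)}y_{\ell-1}=\qb{2\ell-1}{\ell}y_{2\ell-1}\ne0\quad\text{in }\Delta(4\ell-2),
\]
since the coefficient is $\prod_{i=1}^{\ell-1}[\ell+i]/[i]$. So $w_1=0$ as well.
\end{proof}

\section{The conjecture of L\^e and Sikora}\label{sec:conj}

\subsection{Models without a source}
Let $R=k$ be a field with $\ell<n$, and put $m=n-\ell$. Then $q^n=q^\ell q^m$ and $[n]=q^\ell[m]$, where $q^\ell=\pm1$. Take the Reshetikhin--Turaev functor on tangles without vertices for the $m$-dimensional representation of $U_q(\mathfrak{gl}_m)$. Rescale its positive crossing by $v^{-1}$ and its pivotal structure on $V$ by $q^\ell$. It then satisfies \eqref{S1}--\eqref{S3}. Let $\mathcal B$ be the quotient of the tangle category by the kernel of this functor. By (H1),
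\[
\End_{\mathcal B}(V^N)=H_N/I_m .
\]
In particular $A_n=0$ in $\mathcal B$. We shall satisfy \eqref{S4} by adjoining a sink to $\mathcal B$ and declaring the source to be zero.

Let $\mathcal B^\wedge$ be the category of linear functors from $\mathcal B^{\mathrm{op}}$ to vector spaces, with the Day convolution product \cite{Day}. It contains $\mathcal B$ as a full monoidal subcategory, and the braiding and twist extend to it. Cokernels are computed objectwise, and the tensor product preserves all colimits.

\begin{lemma}\label{lem:model}
Let $\pi\colon V^n\to P$ be an epimorphism in $\mathcal B^\wedge$ with $(\pi\otimes1_1)\rho=0$ and $\pi\vartheta=0$. Let $P^{(2)}$ be the cokernel of $\beta_{P,P}-1$, and let $\pi_2\colon V^{2n}\to P^{(2)}$ be induced by $\pi\otimes\pi$. Then, for elements $h$ of the appropriate Hecke algebras:
\begin{enumerate}
\item[(a)] if $sh=0$ in $\Sik$, then $\pi h=0$;
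\item[(b)] if $(s\otimes s)h=0$ in $\Sik$, then $\pi_2h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ and $\pi\otimes1_1$ are epimorphisms, $\theta_P=1$ and the double braiding of $P$ with $V$ is trivial. The same then holds with $V$ replaced by $V^*$, by tensor products of these, and by colimits. So $P$ is transparent.

The object $\mathcal O=\one\oplus P\oplus P^{(2)}$ is a commutative algebra, with products of degree greater than two set to zero. It is transparent and has trivial twist. Consider the monoidal category of free $\mathcal O$-modules on objects of $\mathcal B$, in which the morphisms from $X$ to $X'$ are the maps $X\to\mathcal O\otimes X'$. The two properties of $\mathcal O$ just stated make the braiding and twist of $\mathcal B$ natural for these morphisms. So this is a ribbon category.

By the universal property of $\mathfrak S_n^b$, there is a ribbon functor to it with $V\mapsto V$, $s\mapsto\pi$ and $s^*\mapsto0$. It respects \eqref{S1}--\eqref{S4}, and it sends $s\otimes s$ to $\pi_2$.
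\end{proof}

For $f\in H_{n+1}$, let $\hat f\colon V^n\otimes V\otimes V^*\to V^n$ be obtained by bending the last output down on the right. Then $\pi\hat f=0$ is equivalent to $(\pi\otimes1_1)f=0$. The composites of $\hat f$ with morphisms $V^n\to V^n\otimes V\otimes V^*$ in $\mathcal B$ are the elements $\ptr(fh)$ with $h\in H_{n+1}$.

\begin{lemma}\label{lem:onesink}
Suppose that $\ell<n$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $q^2=1$ and $n\ge4$;
\item[(b)] $q^2\ne1$, $\ell\ge3$, $n\le3\ell-2$ and $n\ne2\ell-1$.
\end{enumerate}
Then some $\delta_i$ is nonzero in $\Sik$.
\end{lemma}

\begin{proof}
Let $P$ be the joint cokernel of $\hat\rho$ and $\vartheta$. Then $P(V^n)=H_n/(I_m+J)$. By Lemma \ref{lem:model}, it suffices to find an $H_n$-module $D$ that is killed by $I_m$ and $J$, and on which some $t_i$ does not act as $Q$.

(a) Here $L_j=1$ and $Q=1$, so $J=0$. Take $D=(k^m)^{\otimes n}$. If $m\ge2$, then $T_1$ is not a scalar on $D$. If $m=1$, then $\ell=n-1\ge3$, and $T_1$ acts by $q\ne-q^{-1}$.

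(b) Either $n\equiv r\pmod\ell$ with $1\le r\le\ell-2$, or $n=2\ell$. Take $D=D^\lambda$, where
\[
\lambda=(n-2r+2,\,2^{r-1})\qquad\text{or}\qquad\lambda=(\ell+2,\,1^{\ell-2}),
\]
respectively. In both cases $\lambda$ has at most $m$ rows, so $I_m$ kills $D$. In both cases $\lambda$ satisfies \eqref{JS} and $\gamma\equiv1-n$, so $L_n$ acts by $Q^{n-1}$.

Next, $\lambda$ has the same $\ell$-core as $(1^n)$. To see this, remove strips of length $\ell$ from the first row until we reach $(\ell-r+2,2^{r-1})$ or $(2,1^{\ell-2})$. Removing one more rim hook of length $\ell$ leaves $(1^r)$ or the empty partition. Hence $\lambda$ and $(1^n)$ have the same multiset of contents modulo $\ell$, and the other two elements of \eqref{Jgens} kill $D$.

Finally, $D$ is not the sign module. In the first case $A_{r+1}$ kills $D$, whereas $[r+1]!\ne0$. In the second case $D$ restricts to $D^{(\ell+1,1^{\ell-2})}$. That partition violates \eqref{JS}, so $\dim D>1$.
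\end{proof}

\begin{lemma}\label{lem:twosinks}
Suppose that $k$ has characteristic zero and that $n\ge3\ell-1$. Then $G_\ell\ne0$ in $\Sik$.
\end{lemma}

\begin{proof}
Let $P$ be the joint cokernel of the $t_i-Q$ and $\hat Z_1$. The hypotheses of Lemma \ref{lem:model} hold, by \eqref{JM} and because $\pi L_j=Q^{j-1}\pi$.

The object $P^{(2)}$ is the quotient of $V^n\otimes V^n$ by the relations of $P$ in both factors and by $\beta-1$. The relation $\hat Z_1$ in the first factor follows from the one in the second factor together with $\beta-1$. Dividing $H_{2n}$ by the right ideals $(t_i-Q)H_{2n}$, for $i\ne n$, gives $W_0$. In $W_0$, the relation $\hat Z_1$ in the second factor contributes $EW_{-1}$, by Lemma \ref{lem:closure}. Therefore
\[
P^{(2)}(V^{2n})=W_0\big/\big(W_0I_m+EW_{-1}+(\beta-1)W_0\big).
\]
As an $H_{m+1}$-module, $W$ is a sum of modules $A_{(a,b)}H_{m+1}$ with $a+b=m+1\ge2\ell$. The element $A_{m+1}$ kills each of them, because $[a]!\,[b]!=0$. So $W_0I_m=0$. By duality and \eqref{ladders}, it now suffices to find $w\in W_0$ with
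\[
Fw=0,\qquad\beta w=w,\qquad E^{(\ell)}w\ne0 .
\]

Put $d=3\ell-1\le n$. The module $\Delta(2d)$ embeds in the $2d$th tensor power of the two-dimensional module. Tensoring with $n-d$ copies of the invariant vector in the tensor square embeds it in $W$. Let $w$ be the image of $y_d$. Then $Fy_d=[3\ell]y_{d+1}=0$.

The eigenvalue of $\beta$ is $(-1)^dQ^{3\ell d/2}$. If $\ell$ is odd, then $d$ is even and this is $1$. If $\ell$ is even, then $d$ is odd and $Q^{\ell/2}=-1$, so it is again $1$. Finally,
\[
E^{(\ell)}y_d=\qb{4\ell-1}{\ell}y_{d-\ell}=\pm3\,y_{d-\ell}\ne0.\qedhere
\]
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds over $R$ if and only if, for every maximal ideal $\mathfrak m$, the field $R/\mathfrak m$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\ell\ge n$;
\item[(ii)] $n=3$;
\item[(iii)] $q^2\ne1$ and $n=2\ell-1$;
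\item[(iv)] $q^2\ne1$, $n=4$ and $\ell=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:local} we may assume that $R$ is a field.

Suppose that one of the conditions holds. The $\delta_i$ vanish by Lemma \ref{lem:anti}. Then $C$ vanishes by Lemma \ref{lem:cramer}: take $(i,j)=(n-1,0)$ in case (i), take $(i,j)=(1,1)$ in case (ii), and use $z\ne0$ in the other two cases. In every case $n\le3\ell-2$, so the $G_a$ vanish by Lemma \ref{lem:plucker}. Applying $\dagger$, we conclude that $\Sik=\Com$. The conjecture follows from Theorem \ref{thm:pres}.

Suppose that none of the conditions holds. Then $\ell<n$ and $n\ge4$. If $q^2=1$, the conjecture fails by Lemma \ref{lem:onesink}(a). Let $q^2\ne1$. If $n\le3\ell-2$, then $\ell\ge3$ because (iv) fails, and Lemma \ref{lem:onesink}(b) applies.

There remains the case $n\ge3\ell-1$. Here $v$ is a root of unity, of order $e$ say. The kernel of $\bA\to R$ contains the $e$th cyclotomic polynomial. A complex primitive $e$th root of unity gives the same value of $\ell$, and for it the conjecture fails by Lemma \ref{lem:twosinks}. By Corollary \ref{cor:local} it fails over $R$.
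\end{proof}

\begin{corollary}
Conjecture \ref{conj} holds over every $R$ if $n\le3$, and for all $n$ if $[n-1]!$ is a unit. For each $n\ge4$ it fails over $\mathbb Z[q^{\pm1/n}]$, and it fails over $\mathbb C$ when $q^2$ has order $n-1$.
\end{corollary}

\begin{remark}
In the model of Lemma \ref{lem:twosinks}, the $\delta_i$ and $C$ vanish. So for $n\ge5$ the Pl\"ucker relations cannot be dropped from Theorem \ref{thm:pres}. An antisymmetric vertex is also cyclically symmetric up to sign, so these counterexamples persist if that symmetry is imposed.
\end{remark}

\section{Skein module isomorphism}\label{sec:skein}

In this section $R$ is again arbitrary. Let $M$ be an oriented $3$-manifold and $\mathcal A$ a ribbon category. The skein module $\Sk_{\mathcal A}(M)$ is spanned by closed $\mathcal A$-colored ribbon graphs in $M$, modulo the relations of $\mathcal A$ in balls. For $\Sik$ and $\Com$, it is spanned by closed webs modulo the defining relations. The case of $\Sik$ is Sikora's skein module.

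We begin with a relation in the solid torus, viewed as a cylinder from which a vertical pole has been removed to the left of all strands. Let $X_1$ be the braid in which the first strand encircles the pole, and put $X_{j+1}=T_jX_jT_j$. The $X_j$ commute with one another, and $X_{j+1}$ commutes with $H_j$.

\begin{lemma}\label{lem:pole}
Relations \eqref{S1}--\eqref{S4} in the solid torus imply $\ptr(A_{n+1}X_{n+1})=0$.
\end{lemma}

\begin{proof}
Let $b=\ptr(X_1)$, a loop around the pole. The computation that gave \eqref{ptrL} also gives
\[
\ptr(X_{j+1})=b+zq^n(X_1+\dots+X_j),\qquad\ptr(t_j^{-1}X_{j+1})=-q^{n+1}X_j .
\]
For $2\le i\le j$ we have $A_jX_it_{i-1}^{-1}=A_jX_{i-1}$. The second expansion in \eqref{Arec} therefore yields
\begin{equation}\label{ptrX}
\ptr(A_{j+1}X_{j+1})=Q^jA_j\big(b-q^{n-1}(X_1+\dots+X_j)\big).
\end{equation}

Up to a scalar and a full twist, $X_1\cdots X_n$ is the braid that takes $n$ parallel strands around the pole. Writing $A_n\doteq s^*s$ and sliding the sink around the pole, we get $A_nX_1\cdots X_n=cA_n$ for a unit $c$. By \eqref{ptrA},
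\[
\ptr(A_nX_n)=c\,q^{1-n}A_{n-1}(X_1\cdots X_{n-1})^{-1}.
\]
Equate this with \eqref{ptrX} for $j=n-1$. Add a strand on the right, and multiply on the left by an element $Z'\in H_n$ with $Z'A_{n-1}=A_n$. The result is
\[
Q^{n-1}A_n\big(b-q^{n-1}(X_1+\dots+X_{n-1})\big)=c\,q^{1-n}A_n(X_1\cdots X_{n-1})^{-1}=q^{1-n}A_nX_n .
\]
Thus $A_n\big(b-q^{n-1}(X_1+\dots+X_n)\big)=0$. Now apply \eqref{ptrX} with $j=n$.
\end{proof}

\begin{theorem}\label{thm:skein}
For every $R$ and every oriented $3$-manifold $M$, the natural maps
\[
\Sk_{\Sik}(M)\longrightarrow\Sk_{\Com}(M)\longrightarrow\Sk_{\Spn}(M)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
The second map is an isomorphism by Corollary \ref{cor:equiv}. For the first, we may assume that $M$ is connected. We must show that a closed web containing one of the new relations is zero in $\Sk_{\Sik}(M)$.

A closed web has equally many sinks and sources. If the relation contains one or two sinks, we can therefore pull the same number of sources into its ball from outside. By \eqref{withsource}, the result is a combination of closed webs that contain a box $A_{n+1}$. The same holds with sinks and sources exchanged. Using \eqref{S4}, we may assume that there are no vertices outside the box.

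By Lemma \ref{lem:cramer}, $zA_{n+1}=0$. So by \eqref{S1} and \eqref{S2}, changing a crossing or a framing outside the box multiplies the web by a unit. Up to a unit, the web then depends only on the homotopy classes of its arcs and loops outside the box.

The box absorbs braids, so we may assume that the arc leaving its last output returns to its last input. A neighborhood of the box and this arc is a solid torus, and the arc is homotopic in it to the closed strand of $\ptr(A_{n+1}X_{n+1})$. Hence the web is a unit multiple of one that contains $\ptr(A_{n+1}X_{n+1})$. It vanishes by Lemma \ref{lem:pole}.
\end{proof}

\begin{theorem}\label{thm:ckm}
If $[\lfloor n/2\rfloor]!$ is a unit in $R$, then the natural map
\[
\Sk_{\Sik}(M)\longrightarrow\Sk_{\Sp}(M)
\]
is an isomorphism for every oriented $3$-manifold $M$. Otherwise it is not surjective when $M$ is the solid torus.
\end{theorem}

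\begin{proof}
Suppose that $[\lfloor n/2\rfloor]!$ is a unit. For $j\le n/2$, the bubble relation makes $\Lambda^jV$ a retract of $V^j$. The tags give $\Lambda^{n-j}V\cong(\Lambda^jV)^*$. So every object of $\Sp$ is a retract of an object of $\Spn$.

Choose such a retraction for each object, taking the identity for objects of $\Spn$. Recolor each edge of a graph by the larger object, absorb the inclusions and projections into the coupons, and insert the idempotent on each closed component. This is the bubbling procedure of \cite{Pou}. It respects isotopies and local relations, and it is inverse to $\Sk_{\Spn}(M)\to\Sk_{\Sp}(M)$. Theorem \ref{thm:skein} completes the proof of the first statement.

Now suppose that $[\lfloor n/2\rfloor]!$ is not a unit. Surjectivity is preserved by extension of scalars, so we may assume that $R=k$ is an algebraically closed field with $2\ell\le n$. A diagonal matrix $x=\operatorname{diag}(x_1,\dots,x_n)$ of determinant $1$ acts on every object of $\Sp$ and commutes with all morphisms. Cut a web diagram in the annulus along a radius to obtain an endomorphism $f$, and let $\chi_x$ be the ordinary trace of $xf$. Cyclicity of the trace makes $\chi_x$ a well-defined linear form on the CKM skein module of the solid torus. It is multiplicative for concentric unions.

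By \eqref{S4}, Sikora's skein module is spanned by links. By \cite{Tu88}, it is therefore spanned by concentric unions of the closures of $T_1\cdots T_{j-1}\in H_j$, for $j\ge1$, with either orientation. On these closures $\chi_x$ takes the values $p_j(x)$ and $p_j(x^{-1})$. Here, by Jimbo's formula (see \cite{Ram}),
\[
p_j(x)=\sum_{i_1\le\dots\le i_j}q^{\#\{a\,:\,i_a=i_{a+1}\}}\,z^{\#\{a\,:\,i_a<i_{a+1}\}}\,x_{i_1}\cdots x_{i_j}.
\]
Put $\phi(u)=\prod_i(1-x_iu)$. Summing over $j$ gives
\begin{align*}
1+z\sum_{j\ge1}p_j(x)u^j&=\frac{\phi(q^{-1}u)}{\phi(qu)}&&\text{if }q^2\ne1,\\
\sum_{j\ge1}p_j(x)u^{j-1}&=-\frac{\phi'(qu)}{\phi(qu)}&&\text{if }q^2=1.
\end{align*}

For $c\in k$, choose $x$ so that
\[
\phi(u)=(1+cu^\ell+u^{2\ell})(1-u)^{n-2\ell}.
\]
Then $\det x=1$, and $x^{-1}$ has the same eigenvalues as $x$. The first factor is a polynomial in $u^\ell$, so it drops out of both generating functions. Hence on the image of Sikora's skein module, $\chi_x$ does not depend on $c$. But on the core circle labeled $\ell$, the value of $\chi_x$ is the $\ell$th elementary symmetric function of the $x_i$, which is $(-1)^\ell c$ plus a constant. So this circle is not in the image.
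\end{proof}

\end{document}
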